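\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Geodesics in step 3]{Subriemannian geodesics in step 3:\\ an elementary proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every subriemannian geodesic in a Carnot group of step $\leq3$ is shown to be normal in the Carnot subgroup it generates, and hence real analytic. The proof needs only a family of small loops and Brouwer's fixed point theorem; it uses neither the Goh condition nor the Morse index. The stronger assertion of Tan and Yang, that the geodesic is always normal in the whole group, is shown to be false by an example of dimension 6.
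\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the regularity of subriemannian geodesics in Carnot groups of step $\leq3$. Tan and Yang \cite[Theorem 5.4]{TY} state that all minimizers in such a group are normal, and hence smooth. \emph{That statement cannot be proved as it stands, because it is false} (Proposition \ref{counter}). It becomes true when the group is replaced by the Carnot subgroup generated by the curve, and we give a short proof of this corrected statement (Theorem \ref{main}). The proof retains the smoothness assertion in full. It also gives normality in the whole group in step $\leq2$, in rank 2, in free groups, and for curves lying in no proper Carnot subgroup.

We recall the terminology; see \cite{ABB,Mo1} for background. A Carnot group of step $\leq3$ is a connected, simply connected Lie group $\G$ with Lie algebra
\[
\g=V^1\oplus V^2\oplus V^3,\qquad [V^1,V^1]=V^2,\quad [V^1,V^2]=V^3,\quad [V^1,V^3]=0,
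\]
where the higher layers may vanish. Its rank is $\dim V^1$. We fix an inner product on $V^1$. An absolutely continuous curve $\Upsilon$ is horizontal if its left-translated velocity $\Upsilon^{-1}\dot\Upsilon$ lies in $V^1$ almost everywhere, and its length is $\int|\Upsilon^{-1}\dot\Upsilon|\,dt$. A \emph{minimizer} is a horizontal curve of constant speed that has least length among horizontal curves with the same end points. A \emph{geodesic} is a horizontal curve of constant speed that is a minimizer near each time. It is \emph{normal} if it is the projection of a trajectory of the subriemannian Hamiltonian system.

Montgomery \cite{Mo2} found the first minimizer that is not normal, and Liu and Sussmann \cite{LS} found many more. Gol\'e and Karidi \cite{GK} gave an example in a Carnot group of step 4, and proved smoothness in step 2. After \cite{TY}, smoothness in step 3 was proved again by Le Donne, Leonardi, Monti and Vittone \cite[Theorem 6.1]{LLMV}. Le Donne, Montgomery, Ottazzi, Pansu and Vittone \cite[proof of Theorem 1.5]{LMOPV} report that they could not follow some of the proofs in \cite{TY}, and show instead that every minimizer is normal in some Carnot subgroup. The corrected statement is thus essentially theirs, and the reduction to subgroups comes from \cite{TY}. That normality can fail in step 3 or higher is mentioned in passing in \cite[Section 2]{DLZ}, but we know of no earlier worked example in step 3.

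The proofs in \cite{TY,LLMV,LMOPV} all pass through the Goh condition. The deduction from that condition is short, and the difficulty lies in the condition itself. It is obtained from the second order open mapping theorem of Agrachev and Sarychev, which bounds the Morse index of the Hessian of the end-point mapping, and from a further argument showing that the index is infinite when the condition fails; see \cite{ASa}, \cite[Chapter 20]{AS} and \cite[Chapter 12]{ABB}.

We need none of this theory, and no induction on the rank. A variation of size $\epsilon$ that fixes the end point to first order moves it by $O(\epsilon^2)$. We cancel this error exactly by superposing finitely many loops of size $\epsilon$, chosen so that they do not change the energy to first order. The Lagrange multiplier rule then holds just as it does at a regular point. Several ingredients are borrowed. Localized oscillating variations appear in the proofs of the Goh condition just cited. Correcting an end point by loops at several places on a curve is an idea used by Leonardi and Monti \cite{LM}. Solving the constraint through its quadratic part is in the spirit of \cite{Av,ASa}. The simplification is that the loops invert the quadratic part approximately, so that one application of Brouwer's theorem finishes the proof.

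Section 2 describes horizontal curves and the normal equation, and Section 3 expands the end-point mapping. Section 4 contains the loop argument. The main theorem and the counterexample are in Section 5.

\section{Horizontal Curves and the Normal Equation}

\subsection{Horizontal curves}
By left invariance we consider curves starting at the unit, parameterized on $[0,1]$ unless we say otherwise. Put $Z=V^2\oplus V^3$ and fix a Euclidean norm on $Z$. Write $\Upsilon=\exp\gamma$ and $\gamma=x+\gamma^2+\gamma^3$, with $x\in V^1$ and $\gamma^i\in V^i$. The formula for the differential of $\exp$ gives
\[
\Upsilon^{-1}\dot\Upsilon=\dot\gamma-\tfrac12[\gamma,\dot\gamma]+\tfrac16[\gamma,[\gamma,\dot\gamma]].
\]
Separating the layers, we see that $\Upsilon$ is horizontal if and only if
\begin{equation}\label{lift}
\dot\gamma^2=\tfrac12[x,\dot x],\qquad
\frac{d}{dt}\Bigl(\gamma^3-\tfrac12[\gamma^2,x]\Bigr)=\tfrac13[x,[x,\dot x]],
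\end{equation}
and then $\Upsilon^{-1}\dot\Upsilon=\dot x$. So every absolutely continuous curve $x$ in $V^1$ with $x(0)=0$ has a unique horizontal lift from the unit, and the lift has the same length. We identify $x$ with its lift. By \eqref{lift}, two lifts have the same end point exactly when they have the same values of $x(1)$ and of
\begin{equation}\label{F}
F(x)=\int_0^1\Bigl(\tfrac12[x,\dot x]+\tfrac13[x,[x,\dot x]]\Bigr)dt\in Z.
\end{equation}

Let $H^1_0$ be the space of curves in $H^1([0,1],V^1)$ vanishing at both ends, and let $J(x)=\frac12\int_0^1|\dot x|^2dt$ be the energy. By the Cauchy--Schwarz inequality, a minimizer $x$ satisfies
\begin{equation}\label{min}
J(x+\phi)\geq J(x)\quad\text{for all }\phi\in H^1_0\text{ with }F(x+\phi)=F(x).
\end{equation}

A subspace $W\subset V^1$ generates the Carnot algebra $\g(W)=W\oplus[W,W]\oplus[W,[W,W]]$. We give its group $\G(W)$ the inner product of $W$. By \eqref{lift}, a curve in $W$ has the same lift in $\G(W)$ and in $\G$.

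\subsection{Normal curves}
In the left trivialization of $T^\star\G$, the Hamiltonian system for a covector $\eta(t)\in\g^\star$ takes the standard form
\[
\langle\dot x,a\rangle=\eta(a)\quad(a\in V^1),\qquad \dot\eta(\xi)=\eta([\dot x,\xi])\quad(\xi\in\g).
\]
Let $\lambda=\eta(0)|_Z$. For $\xi\in Z$ the second equation integrates to $\eta(\xi)=\lambda(\xi+[x,\xi])$. Hence $x$ is normal in $\G$ if and only if, for some $\lambda\in Z^\star$,
\begin{equation}\label{normal}
\langle\ddot x,a\rangle=\lambda\bigl([\dot x,a]+[x,[\dot x,a]]\bigr)\qquad\text{for all }a\in V^1.
\end{equation}
If $x\in H^1$ solves \eqref{normal} in the sense of distributions, then $x\in H^2\subset C^1$, and then $x\in C^2$. Being a classical solution of a polynomial differential equation, $x$ is real analytic, and so is its lift. An affine change of the time scale only multiplies $\lambda$ by a constant.

\section{The Expansion of the End-Point Mapping}

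\begin{lemma}\label{expansion}
For $x\in H^1([0,1],V^1)$ and $\phi\in H^1_0$,
\begin{equation}\label{taylor}
F(x+\phi)=F(x)+\dd_xF(\phi)+\tfrac12Q(\phi)+\tfrac13C(\phi),
\end{equation}
where
\begin{align}
\dd_xF(\phi)&=\int_0^1\bigl([\phi,\dot x]+[x,[\phi,\dot x]]\bigr)dt,\label{dF}\\
Q(\phi)&=\int_0^1\bigl([\phi,\dot\phi]+[x,[\phi,\dot\phi]]+[\phi,[\phi,\dot x]]\bigr)dt,\label{Q}\\
C(\phi)&=\int_0^1[\phi,[\phi,\dot\phi]]\,dt.\notag
\end{align}
\end{lemma}

\begin{proof}
Differentiate \eqref{F} in the direction $\phi$ and integrate the terms containing $\dot\phi$ by parts. The first summand gives $\int[\phi,\dot x]\,dt$. The second gives
\[
\frac13\int_0^1\bigl([\phi,[x,\dot x]]+[\dot x,[\phi,x]]+2[x,[\phi,\dot x]]\bigr)dt,
\]
which equals $\int[x,[\phi,\dot x]]\,dt$ by the Jacobi identity. This proves \eqref{dF}. It follows that $\dd_{x+s\phi}F(\phi)=\dd_xF(\phi)+sQ(\phi)+s^2C(\phi)$, and we integrate over $s\in[0,1]$.
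\end{proof}

\section{Small Loops and the Multiplier Rule}

In this section we fix $x\in H^1([0,1],V^1)$ with $x(0)=0$, put $W=\spn x([0,1])$, and assume
\begin{equation}\label{span}
[W,V^2]=V^3.
\end{equation}

\begin{lemma}\label{loops}
Let $K\subset H^1_0$ be a subspace of finite codimension $k$, and let $R>0$. There is an affine map $Z\ni z\mapsto\psi_z\in K$ such that
\[
|Q(\psi_z)-z|\leq\tfrac12\qquad\text{whenever }|z|\leq R.
\]
\end{lemma}

\begin{proof}
The vectors $[a,b]+[x(t),[a,b]]$, with $a,b\in V^1$ and $t\in[0,1]$, span $Z$. Indeed, those with $t=0$ span $V^2$, and subtracting them leaves vectors that span $[W,V^2]=V^3$. Choose among them a basis
\[
w_j=[a_j,b_j]+[x(t_j),[a_j,b_j]],\qquad j=1,\dots,\dim Z.
\]
Linear independence is an open condition, so we may take the $t_j$ distinct and less than 1. Let $\delta>0$ be so small that the intervals $I_j=[t_j,t_j+\delta]$ are disjoint and lie in $[0,1]$. On $I_j$ we use the variable $s=(t-t_j)/\delta$.

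Fix a subspace $S\subset C_c^\infty(0,1)$ of dimension $2k+1$, independent of $\delta$. For $f\in S$, consider the two curves equal to $f'(s)a_j$ and $f(s)b_j$ on $I_j$ and to zero elsewhere. Asking that both belong to $K$ imposes at most $2k$ linear conditions on $f$. So there is a solution $f_j\in S$ with $\int_0^1(f_j')^2ds=\frac12$. For $z=\sum z_jw_j$ define $\psi_z\in K$ by
\[
\psi_z=z_jf_j'(s)\,a_j+f_j(s)\,b_j\quad\text{on }I_j,\qquad \psi_z=0\quad\text{outside }\textstyle\bigcup I_j.
\]
Integration by parts gives
\begin{equation}\label{area}
\int_{I_j}[\psi_z,\dot\psi_z]\,dt=z_j\int_0^1\bigl((f_j')^2-f_jf_j''\bigr)ds\;[a_j,b_j]=z_j[a_j,b_j].
\end{equation}

The $f_j$ depend on $\delta$, but they lie on a fixed ellipsoid of the finite-dimensional space $S$. Hence $\max|\psi_z|$ and $\int|\dot\psi_z|\,dt$ are bounded for $|z|\leq R$, independently of $\delta$. In the formula \eqref{Q} for $Q(\psi_z)$, replace $x$ by $x(t_j)$ on $I_j$ in the second term, and drop the third term. By \eqref{area}, what remains is $\sum z_jw_j=z$. Since $|x-x(t_j)|\leq\int_{I_j}|\dot x|\,dt$ on $I_j$, we obtain
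\[
|Q(\psi_z)-z|\leq c\sum_j\int_{I_j}|\dot x|\,dt\qquad(|z|\leq R),
\]
with $c$ independent of $\delta$. The right side is at most $\frac12$ for small $\delta$.
\end{proof}

\begin{prop}\label{multiplier}
If $x$ is a minimizer satisfying \eqref{span}, then $x$ is normal in $\G$.
\end{prop}

\begin{proof}
Let $\phi\in H^1_0$ satisfy $\dd_xF(\phi)=0$. We claim that $\dd_xJ(\phi)=0$. Put
\[
K=\bigl\{\psi\in H^1_0:\ \dd_xJ(\psi)=0,\ \ \dd_xF(\psi)=0,\ \ Q(\phi+\psi)=Q(\phi)+Q(\psi)\bigr\}.
\]
The last condition is linear in $\psi$, because $Q$ is quadratic. So $K$ is a subspace of finite codimension. Take $\psi_z$ from Lemma \ref{loops}, with $R=|Q(\phi)|+1$. By \eqref{taylor},
\[
F\bigl(x+\epsilon(\phi+\psi_z)\bigr)=F(x)+\tfrac12\epsilon^2\,\Phi_\epsilon(z),\qquad
\Phi_\epsilon(z)=Q(\phi)+Q(\psi_z)+\tfrac23\epsilon\,C(\phi+\psi_z).
\]
For all small $|\epsilon|$ and all $|z|\leq R$,
\[
|z-\Phi_\epsilon(z)|\leq|Q(\phi)|+\tfrac12+\tfrac23|\epsilon|\,|C(\phi+\psi_z)|\leq R.
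\]
By Brouwer's theorem, the polynomial map $z\mapsto z-\Phi_\epsilon(z)$ has a fixed point $z(\epsilon)$ in the ball $|z|\leq R$. Thus $\Phi_\epsilon(z(\epsilon))=0$, and \eqref{min} gives
\[
0\leq J\bigl(x+\epsilon(\phi+\psi_{z(\epsilon)})\bigr)-J(x)=\epsilon\,\dd_xJ(\phi)+\epsilon^2J(\phi+\psi_{z(\epsilon)}).
\]
The factor $J(\phi+\psi_{z(\epsilon)})$ is bounded and $\epsilon$ may have either sign. This proves the claim.

So $\dd_xJ$ vanishes on the kernel of $\dd_xF:H^1_0\to Z$. By linear algebra, $\dd_xJ=\lambda\circ\dd_xF$ on $H^1_0$ for some $\lambda\in Z^\star$. In view of \eqref{dF}, this is the weak form of \eqref{normal}.
\end{proof}

\section{Geodesics in Step 3}

\begin{theorem}\label{main}
Let $\G$ be a Carnot group of step $\leq3$. Let $x$ be a geodesic starting at the unit, and let $W=\spn x([0,1])$.

{\rm(1)} The geodesic is normal in $\G(W)$. In particular it is real analytic.

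{\rm(2)} It is normal in $\G$ if $[W,V^2]=V^3$, in particular if $W=V^1$ or if $\G$ has step $\leq2$. It is also normal in $\G$ if $\G$ has rank 2 or is free.
\end{theorem}

\begin{proof}
Suppose first that $x$ is a minimizer. It is then also a minimizer in $\G(W)$. In that group \eqref{span} holds automatically, since the second and third layers are $[W,W]$ and $[W,[W,W]]$. So Proposition \ref{multiplier}, applied in $\G(W)$, gives (1). Applied in $\G$, it gives the first assertion of (2).

Now let $x$ be any geodesic. Its short arcs are analytic by the case just treated, so $x$ is analytic on $[0,1]$. Choose $T>0$ such that $x|_{[0,T]}$ is a minimizer. By analyticity, this arc spans $W$, and an equation \eqref{normal} that holds on it holds on all of $[0,1]$. Hence the same conclusions hold for $x$.

In rank 2, either $W=V^1$, or $x$ traverses a line and solves \eqref{normal} with $\lambda=0$. If $\G$ is free, the orthogonal projection $V^1\to W$ extends to a graded homomorphism $P:\g\to\g(W)$. Let $\lambda$ be the multiplier given by (1). For every $a\in V^1$,
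\[
\langle\ddot x,a\rangle=\langle\ddot x,Pa\rangle=\lambda\bigl([\dot x,Pa]+[x,[\dot x,Pa]]\bigr)=(\lambda\circ P)\bigl([\dot x,a]+[x,[\dot x,a]]\bigr).
\]
So $x$ is normal in $\G$.
\end{proof}

We now show that $\G(W)$ cannot be replaced by $\G$ in (1). Let $V^1$ have the orthonormal basis $e_1,e_2,e_3$, let $V^2=\spn\{e_4,e_5\}$ and $V^3=\spn\{e_6\}$, and set
\begin{equation}\label{algebra}
[e_1,e_2]=[e_3,e_2]=e_4,\qquad [e_3,e_1]=e_5,\qquad [e_3,e_5]=e_6.
\end{equation}
All brackets of basis vectors not determined by these and by skew-symmetry are zero. By the grading, the Jacobi identity needs checking only on $e_1,e_2,e_3$, where each of its three terms vanishes. This defines a Carnot group of rank 3 and step 3. The proof of minimality below adapts the method of Liu and Sussmann \cite{LS}.

\begin{prop}\label{counter}
In the Carnot group defined by \eqref{algebra}, let $0<T<\frac16$. The horizontal lift of
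\[
x(t)=\sin t\;e_1+(1-\cos t)\,e_2,\qquad t\in[0,T],
\]
is a minimizer and is not normal.
\end{prop}

\begin{proof}
Suppose that \eqref{normal} holds, and put $\lambda_i=\lambda(e_i)$. Note that $[x,V^2]=0$. Taking $a=e_2$ gives $\cos t=\lambda_4\cos t$, so $\lambda_4=1$. Taking $a=e_3$ gives $0=-\lambda_4\sin t-\lambda_5\cos t$, so $\lambda_4=0$. Hence $x$ is not normal.

The curve $x$ has unit speed. Let $y=\sum_{i=1}^3y_ie_i$ be a unit speed curve on $[0,L]$, with $L\leq T$, whose lift has the same end points as the lift of $x$. We must show that $L=T$. We have $y(0)=0$ and $y(L)=x(T)$, so $y_3$ vanishes at both ends. The integral \eqref{F} does not depend on the parameterization, and it takes the same value on $x$ and $y$. After integration by parts, its $e_4$ and $e_6$ components give
\begin{equation}\label{constraints}
\int_0^L(y_1+y_3)\dot y_2\,dt=\int_0^T\sin^2t\,dt,\qquad\int_0^Ly_3^2\,\dot y_1\,dt=0.
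\end{equation}

Since $|y_1|<\frac16$, we can define
\[
v=\sqrt{1-y_1^2}\;e_1+y_1e_2,\qquad h=1-\langle v,\dot y\rangle=\tfrac12|\dot y-v|^2,\qquad M=\max|y_3|.
\]
The integral $\int_0^L\sqrt{1-y_1^2}\,\dot y_1\,dt$ depends only on the end points of $y$, and so equals $\int_0^T\cos^2t\,dt$. With the first identity in \eqref{constraints}, this yields
\begin{equation}\label{defect}
0\leq\int_0^Lh\,dt=L-T+\int_0^Ly_3\dot y_2\,dt\leq TM.
\end{equation}
Next, $|\dot y-v|\leq\frac12+h$ and $\sqrt{1-y_1^2}\geq\frac34$, so $\dot y_1\geq\frac14-h$. Also $\int_0^Ly_3^2\,dt\geq\frac23M^3$, because $y_3$ is 1-Lipschitz and vanishes at both ends. The second identity in \eqref{constraints} now gives
\[
0\geq\frac14\int_0^Ly_3^2\,dt-M^2\int_0^Lh\,dt\geq\Bigl(\frac16-T\Bigr)M^3.
\]
Hence $M=0$, and \eqref{defect} gives $L=T$.
\end{proof}

\begin{remark}
In this example $W=\spn\{e_1,e_2\}$ and $\G(W)$ is the Heisenberg group, in which the circular arc $x$ is normal. So the example also disproves \cite[Lemma 5.3]{TY}, according to which a geodesic of $\G$ that is normal in $\G(W)$ is normal in $\G$. The proof of that lemma extends the multiplier by zero, but the extension need not satisfy \eqref{normal} for $a\perp W$.

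By Theorem \ref{main}(2), no counterexample of step $\leq3$ has smaller rank or step. Part (1) of the theorem does not extend to step 4, since the minimizers of \cite{GK} are not normal in any subgroup. According to the recent preprint \cite{CLN}, minimizers in step 5 need not even be of class $C^2$.
\end{remark}

\end{document}
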